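\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FJC}{\mathbf{FJC}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calp}{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title[Suspensions and the Farrell--Jones Conjecture]{A short proof of the Farrell--Jones Conjecture for suspensions of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
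Andrew, Guerch and Hughes showed that a suspension of a one-ended or virtually torsion-free relatively hyperbolic group satisfies the Farrell--Jones Conjecture in $A$-, $K$- and $L$-theory whenever the suspensions of its peripheral subgroups do. We give a short proof of their theorem. The one-ended case comes from a ping-pong argument, and free products are reduced to free groups by way of a wreath product. The same two arguments prove the conjecture for suspensions of all hyperbolic groups, with no condition on torsion.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a group and $R$ a ring. The Farrell--Jones Conjecture asserts that the assembly map
\[ H_n^\Gamma(E_{\mathcal{VC}}\Gamma;\mathbf K_R)\longrightarrow K_n(R\Gamma) \]
is bijective, so that the $K$-theory of $R\Gamma$ is governed by the virtually cyclic subgroups of $\Gamma$. It has counterparts in $L$-theory and in Waldhausen's $A$-theory; see \cite{Luc25} for these and for their consequences in topology. Fix one of the three theories. We write $\FJC$ for the class of groups satisfying the fibred form of the conjecture, with coefficients and finite wreath products.

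This class contains the hyperbolic groups and, by work of Bartels \cite{Bar17}, the groups hyperbolic relative to members of $\FJC$. Whether it is closed under extensions is an open problem, which comes down to the case of a \emph{suspension} $G_\Phi=G\rtimes_\Phi\ZZ$. Bestvina, Fujiwara and Wigglesworth \cite{BFW23} dealt with $G$ free of finite rank, and then with $G$ hyperbolic and virtually torsion-free. Br\"uck, Kielak and Wu \cite{BKW21} dealt with free groups of infinite rank.

Now let $G$ be a finitely generated group, hyperbolic relative to $\calp$. Write $\Aut(G,\calp)$ for the group of automorphisms $\Phi$ sending each member $P$ of $\calp$ to a conjugate $gPg^{-1}$, and $P_\Phi$ for the suspension of $P$ by $p\mapsto g^{-1}\Phi(p)g$. Our purpose is to give a short proof of the main theorem of Andrew, Guerch and Hughes \cite[Theorem~A]{AGH}.

\begin{thmx}\label{thmA}
Let $G$ be hyperbolic relative to a finite collection $\calp$, and suppose that $G$ is one-ended or virtually torsion-free. If $\Phi\in\Aut(G,\calp)$ and $P_\Phi\in\FJC$ for all $P\in\calp$, then $G_\Phi\in\FJC$.
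\end{thmx}

\subsection{Applications}

The method also covers the hyperbolic groups left out of \cite{BFW23} and \cite{AGH}.

\begin{thmx}\label{thmB}
Every suspension of a hyperbolic group lies in $\FJC$.
\end{thmx}

\begin{corx}\label{corC}
If $N\lhd\Gamma$ is hyperbolic and $\Gamma/N\in\FJC$, then $\Gamma\in\FJC$.
\end{corx}

A hyperbolic group that is not residually finite has been announced in \cite{OAI26}. By \cite{KW00} this yields hyperbolic groups that are not virtually torsion-free.

\subsection{Remarks on the proofs}

As in \cite{BFW23,AGH}, we treat one-ended groups and free products separately, and we rely on Knopf's theorem about acylindrical actions on trees.

For one-ended $G$, the suspension acts on the canonical JSJ tree, but usually not acylindrically. In \cite{AGH} this is repaired by building a second JSJ tree relative to the periodic subgroups of $\Phi$, proving finiteness results for those subgroups, and identifying them with the rigid vertex groups of the new tree. For torsion-free hyperbolic groups, \cite{BFW23} and \cite{Mar26} instead refine the tree using Nielsen--Thurston theory and then fold it. We replace these steps with one observation. Join each elementary vertex to the commensurability classes of those elements of $G_\Phi\smallsetminus G$ which fix it. \emph{The resulting graph is a forest}, since a cycle would give relations forbidden by ping-pong. Two applications of Knopf's theorem then reduce the problem to the vertex groups of the original tree.

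For free products, \cite{AGH} argues by induction on free factor systems, using arational trees and the relative hyperbolicity theorem of Dahmani and Li \cite{DL22}. We need no information about the dynamics of automorphisms of free products. We make the free factors commute with one another, which amounts to dividing by a free normal subgroup, and are left with a kind of wreath product.

We quote the theorems of Bartels and Knopf and the JSJ theory of Guirardel and Levitt, all of which are also used in \cite{AGH}. We also quote the earlier theorem of \cite{BFW23,BKW21} on suspensions of \emph{free} groups. That theorem rests on train tracks for free groups; the extension of this machinery to free products is not needed. We do not recover the results of \cite{AGH} on periodic subgroups or on the class $\mathcal{AC}(\mathbf{VNil})$.

\subsection{Structure of the paper}
Section~\ref{sec:FJ} lists what we need about the conjecture, and Section~\ref{sec:free} treats free products. Section~\ref{sec:trees} recalls facts about trees and splittings. The forest is constructed in Section~\ref{sec:forest}, and Theorem~\ref{thmA} is proved in Section~\ref{sec:main}. Section~\ref{sec:torsion}, which is not needed for Theorem~\ref{thmA}, proves Theorem~\ref{thmB} and Corollary~\ref{corC}.

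\section{Background on the Farrell--Jones conjecture}\label{sec:FJ}

All groups are countable, and actions on trees have no inversions. We call $\Gamma$ a \emph{cyclic extension} of $G$ if $G$ is the kernel of a homomorphism $\chi\colon\Gamma\to\ZZ$. Thus $\Gamma$ is either $G$ or a suspension of $G$, and each subgroup $H\le\Gamma$ is a cyclic extension of $H\cap G$.

\begin{thm}[{\cite[Theorem~1.1]{BKW21}, \cite[Theorem~1.1]{ELPUW18}}]\label{thm:inherit}\leavevmode
\begin{enumerate}
\item The class $\FJC$ contains the virtually polycyclic groups. It is closed under subgroups, finite index overgroups, finite direct products, and directed colimits with not necessarily injective structure maps.
\item Let $N\lhd\Gamma$. If $\FJC$ contains $N$, $\Gamma/N$, and the preimage in $\Gamma$ of each infinite cyclic subgroup of $\Gamma/N$, then it contains $\Gamma$.
\end{enumerate}
\end{thm}

We use (1) without further mention. Following \cite{Kno19}, an action on a tree is \emph{acylindrical} if, for some $k$, every segment of length $k$ has finite pointwise stabiliser.

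\begin{thm}\label{thm:known}
The following groups lie in $\FJC$.
\begin{enumerate}
\item Groups hyperbolic relative to finitely many members of $\FJC$ \textup{\cite[Corollary~4.6, Remark~4.7]{Bar17}}.
\item Groups acting acylindrically on a tree with vertex stabilisers in $\FJC$ \textup{\cite[Corollaries~4.2--4.4]{Kno19}}.
\item Cyclic extensions of free groups of any countable rank \textup{\cite{BFW23}, \cite[Theorem~A]{BKW21}}.
\end{enumerate}
\end{thm}

These references concern $K$- and $L$-theory. The same geometric input gives the statements in $A$-theory by \cite[Theorem~6.19]{ELPUW18}; see \cite[Remark~3]{BKW21} and the discussion in \cite[\S2]{AGH}.

The free case of the next lemma is the inductive step in the proof of \cite[Theorem~A]{BKW21}.

\begin{lemma}\label{lem:kernel}
If $N\lhd\Gamma$ is finite or free and $\Gamma/N\in\FJC$, then $\Gamma\in\FJC$.
\end{lemma}

\begin{proof}
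The preimages in Theorem~\ref{thm:inherit}(2) are virtually cyclic or are suspensions of a free group.
\end{proof}

\section{Free products of groups and their automorphisms}\label{sec:free}

Two devices in this section are borrowed. Mapping a free product to the direct product of its factors is a standard way to obtain a free kernel; see \cite{GR13}. Approximating a suspension by HNN extensions, each of which maps to a known group with free kernel, comes from \cite[\S2]{BKW21}.

\begin{lemma}\label{lem:wreath}
Let $D=\bigoplus_{j\in J}A_j$ with every $A_j\in\FJC$, and let $\alpha\in\Aut(D)$ permute the summands. Suppose that $A_j\rtimes_{\alpha^n}\ZZ\in\FJC$ whenever $n\ge1$ and $\alpha^n(A_j)=A_j$. Then $D\rtimes_\alpha\ZZ\in\FJC$.
\end{lemma}

\begin{proof}
The group $D\rtimes_\alpha\ZZ$ is the directed union of the subgroups obtained by keeping finitely many $\alpha$-orbits of summands. Each of these embeds in the direct product of the groups obtained by keeping one orbit. So we may assume that there is a single orbit.

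If it has finite length $n$, the finite index subgroup $D\rtimes_{\alpha^n}\ZZ$ embeds in $\prod_j(A_j\rtimes_{\alpha^n}\ZZ)$, and we are done.

If it is infinite, then $D\rtimes_\alpha\ZZ$ is the restricted wreath product $A\wr\ZZ$, where $A$ is any summand. This is the directed colimit of the groups
\[ W_n=\langle A,t\mid [A,t^iAt^{-i}]=1 \text{ for } 0<i<n\rangle . \]
Now $W_n$ is the HNN extension of $A^n$ whose stable letter shifts the first $n-1$ factors onto the last $n-1$. The natural map $W_n\to A^n\rtimes\ZZ/n$ is injective on $A^n$, so its kernel acts freely on the Bass--Serre tree and is free. Its target lies in $\FJC$. Hence $W_n\in\FJC$ by Lemma~\ref{lem:kernel}.
\end{proof}

\begin{prop}\label{prop:free}
Let $\Gamma$ be a cyclic extension of $G$, and let $G$ act on a tree $T$ with trivial edge stabilisers. Let $\cala$ be the set of non-trivial vertex stabilisers. If $\Gamma$ permutes $\cala$ by conjugation and $N_\Gamma(A)\in\FJC$ for all $A\in\cala$, then $\Gamma\in\FJC$.
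\end{prop}

\begin{proof}
Let $L\lhd\Gamma$ be the subgroup generated by the members of $\cala$. By Bass--Serre theory, $G/L$ is free and $L\backslash T$ is a tree. So $L$ is the free product of a family $(A_j)_{j\in J}$ of representatives for the $L$-conjugacy classes in $\cala$.

Let $K$ be the kernel of the natural map $L\to D=\bigoplus_jA_j$. It is generated by the subgroups $[A,A']$, where $A,A'\in\cala$ are not conjugate in $L$, so it is normal in $\Gamma$. It meets each vertex stabiliser trivially, so it is free. By Lemma~\ref{lem:kernel} it is enough to prove that $\Gamma/K\in\FJC$.

We apply Theorem~\ref{thm:inherit}(2) to
\[ 1\longrightarrow D\longrightarrow \Gamma/K\longrightarrow \Gamma/L\longrightarrow 1 .\]
The group $D$ is a directed union of finite products of members of $\FJC$, and $\Gamma/L$ is a cyclic extension of a free group. Both therefore lie in $\FJC$.

Let $\gamma\in\Gamma$ have infinite order modulo $L$. The corresponding preimage is $D\rtimes\langle\gamma\rangle$, and $\gamma$ permutes the summands of $D$, since they are the images of the members of $\cala$. Suppose that $\gamma^n$ preserves the summand $A_j$, where $n\ge1$. Then some $\delta\in L\gamma^n$ normalises the subgroup $A_j$ of $\Gamma$. As $L$ acts on each summand by inner automorphisms, the suspension of this summand by $\gamma^n$ is isomorphic to $A_j\rtimes\langle\delta\rangle\le N_\Gamma(A_j)$. So Lemma~\ref{lem:wreath} applies.
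\end{proof}

\section{Actions on trees and JSJ decompositions}\label{sec:trees}

\subsection{Skeletons}
The following construction is due to Guirardel \cite[\S4]{Gui04}.

\begin{lemma}\label{lem:skeleton}
Let $(Y_i)_{i\in I}$ be non-empty subtrees of a tree $T$, such that each edge of $T$ lies in exactly one of them. Let $S$ be the graph on $V(T)\sqcup I$ in which $w$ is joined to $i$ when $w\in Y_i$. Then $S$ is a tree. If $w_0,i_1,w_1,\dots,i_k,w_k$ is a path in $S$ without backtracking, then the segment $[w_0,w_k]$ of $T$ contains an edge of each $Y_{i_j}$.
\end{lemma}

\begin{proof}
The graph $S$ is connected because $T$ is. For a path as in the statement, the segments $[w_{j-1},w_j]\subseteq Y_{i_j}$ are non-degenerate, and consecutive ones share no edge. Their concatenation is therefore the segment $[w_0,w_k]$. In particular $w_0\ne w_k$, so $S$ has no cycles.
\end{proof}

We call $S$ the \emph{skeleton} of the family $(Y_i)$.

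\subsection{Relatively hyperbolic groups}
Let $G$ be a finitely generated group, hyperbolic relative to a finite collection $\calp$. Finite groups can be removed from $\calp$, and we assume that this has been done. A \emph{peripheral subgroup} is a conjugate of a member of $\calp$. We use three standard facts; see \cite{Bow12}, and \cite[Corollary~1.7]{Osi06} for the second half of (R3).

\begin{enumerate}[(R1)]
\item Distinct peripheral subgroups have finite intersection, and each is its own normaliser in $G$.
\item $G$ acts on a compact metrisable space $\partial G$, its Bowditch boundary. Each peripheral subgroup $P$ fixes a point $\xi_P$ and acts properly discontinuously on $\partial G\smallsetminus\{\xi_P\}$. The points $\xi_P$ are distinct.
\item A finite index subgroup is hyperbolic relative to its intersections with the peripheral subgroups. Also, $G$ remains relatively hyperbolic if we add to $\calp$ finitely many conjugacy classes of \emph{maximal loxodromic} subgroups, that is, infinite maximal virtually cyclic subgroups contained in no peripheral subgroup.
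\end{enumerate}

\begin{lemma}[Ping-pong]\label{lem:pingpong}
Let $P_1,\dots,P_k$ be distinct peripheral subgroups, with $k\ge2$. For each $i$, let $(p_{i,n})_{n\ge1}$ be a sequence of distinct elements of $P_i$. Then $p_{1,n}\cdots p_{k,n}\ne1$ for all large $n$.
\end{lemma}

\begin{proof}
Choose disjoint compact neighbourhoods $U_i$ of the points $\xi_{P_i}$. By (R2), for large $n$ we have $p_{i,n}U_{i+1}\subseteq U_i$ for all $i<k$. Since $p_{k,n}$ fixes $\xi_{P_k}$, the product moves $\xi_{P_k}$ into $U_1$.
\end{proof}

\subsection{Splittings}
The group $G$ is \emph{one-ended relative to $\calp$} if it has no non-trivial splitting over a finite group in which the peripheral subgroups are elliptic. We need the relative Stallings--Dunwoody decomposition and the canonical JSJ decomposition.

\begin{thm}[{\cite[\S2.5 and \S3]{GL15}}]\label{thm:SD}
The group $G$ acts on a tree with finite quotient and finite edge stabilisers, in such a way that each infinite vertex stabiliser is finitely generated, and is hyperbolic and one-ended relative to the peripheral subgroups it contains. Every automorphism permuting the peripheral subgroups permutes the infinite vertex stabilisers.
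\end{thm}

\begin{thm}[{\cite[\S3.3, Theorem~3.9 and \S4.1]{GL15}}]\label{thm:JSJ}
Suppose that $G$ is one-ended relative to $\calp$, and is neither peripheral nor virtually cyclic. Let $\Phi\in\Aut(G,\calp)$. Then $\Gamma=G_\Phi$ acts on a tree $T$, with $G\backslash T$ finite, and there is a $\Gamma$-invariant set $X$ of vertices containing exactly one endpoint of each edge, such that:
\begin{enumerate}
\item the groups $G_x$, for $x\in X$, are pairwise distinct, and each is peripheral or maximal loxodromic;
\item every vertex $v\notin X$ is either \emph{rigid}, in which case $\Gamma_v\to\Out(G_v)$ has finite image, or \emph{quadratically hanging}, in which case $G_v$ has a finite normal subgroup $F$ with $G_v/F$ the non-elementary fundamental group of a compact hyperbolic $2$-orbifold.
\end{enumerate}
\end{thm}

Here $T$ is the canonical JSJ tree of $G$ over elementary subgroups relative to $\calp$. The action extends to $\Gamma$ because $T$ is invariant under $\Aut(G,\calp)$.

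\section{The periodic forest}\label{sec:forest}

In this section $\Gamma$ is a cyclic extension of a relatively hyperbolic group $G\in\FJC$, with $G=\ker\chi$. We suppose that $\Gamma$ acts on a tree $T$ preserving a set $X$ of vertices, such that:
\begin{enumerate}[(T1)]
\item each edge has exactly one endpoint in $X$;
\item for $x\in X$ the group $G_x$ is finite or peripheral, and no peripheral subgroup arises from two different vertices of $X$.
\end{enumerate}

Call two elements of $\Gamma\smallsetminus G$ \emph{commensurable} if they have a common non-trivial power. Let $\calc$ be the set of commensurability classes $[s]$, on which $\Gamma$ acts by conjugation. Let $B$ be the bipartite $\Gamma$-graph on $X\sqcup\calc$ in which $x$ is joined to $c$ when some element of $c$ fixes $x$. If $x$ and $y$ are both joined to $c$, then taking a common power gives an element of $c$ fixing both.

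For distinct $x,y\in X$ the group $G_x\cap G_y$ is finite, by (T2) and (R1). So if $\Gamma_x\cap\Gamma_y$ is infinite, it contains an element outside $G$. This gives:
\begin{equation}\label{eq:star}\tag{$*$}
\text{if $x\neq y$ have no common neighbour in $B$, then $\Gamma_x\cap\Gamma_y$ is finite.}
\end{equation}

\begin{lemma}\label{lem:forest}
The graph $B$ is a forest.
\end{lemma}

\begin{proof}
Suppose that $x_1,c_1,x_2,c_2,\dots,x_k,c_k$ is an embedded cycle, with $k\ge2$ and indices taken modulo $k$. Choose $s_i\in c_i$ fixing $x_i$ and $x_{i+1}$. After passing to powers, we may assume that $\chi(s_1)=\dots=\chi(s_k)$. Then the elements
\[ p_{i,n}=s_{i-1}^{-n}s_i^{n} \]
lie in $G_{x_i}$, and $p_{1,n}\cdots p_{k,n}=1$ for every $n$.

An equality $p_{i,n}=p_{i,m}$ gives $s_{i-1}^{m-n}=s_i^{m-n}$, which forces $m=n$ because $c_{i-1}\ne c_i$. So each sequence $(p_{i,n})_n$ consists of distinct elements. In particular the groups $G_{x_i}$ are infinite, and by (T2) they are distinct peripheral subgroups. This contradicts Lemma~\ref{lem:pingpong}.
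\end{proof}

The next lemma is a form of \cite[Lemma~2.6]{AGH}.

\begin{lemma}\label{lem:class}
The stabiliser in $\Gamma$ of each $[s]\in\calc$ lies in $\FJC$.
\end{lemma}

\begin{proof}
If $\gamma s^a\gamma^{-1}=s^b$, then applying $\chi$ shows that $a=b$. So the stabiliser is the increasing union of the centralisers $Z_\Gamma(s^{n!})$. Each of these contains $Z_G(s^{n!})\times\langle s^{n!}\rangle\in\FJC$ with finite index.
\end{proof}

\begin{prop}\label{prop:tree}
If $\Gamma_v\in\FJC$ for every vertex $v$ of $T$, then $\Gamma\in\FJC$.
\end{prop}

\begin{proof}
Let $\beta$ be a component of $B$ meeting $X$. It is a tree by Lemma~\ref{lem:forest}. Its stabiliser $\Gamma_\beta$ acts on it with vertex stabilisers in $\FJC$, by hypothesis and Lemma~\ref{lem:class}. A segment of length $5$ in $\beta$ contains two vertices of $X$ at distance $4$, so its stabiliser is finite by \eqref{eq:star}. Hence $\Gamma_\beta\in\FJC$ by Theorem~\ref{thm:known}(2).

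Let $Y_\beta\subseteq T$ be the union of the closed stars of the vertices in $X\cap\beta$. By (T1), each edge of $T$ lies in exactly one $Y_\beta$. We check that $Y_\beta$ is connected. If $x,y\in X\cap\beta$ have a common neighbour $c$ in $B$, then some element of $c$ fixes the segment $[x,y]$ of $T$. Every vertex of $X$ on this segment is therefore joined to $c$, and so $[x,y]\subseteq Y_\beta$. As $\beta$ is connected, so is $Y_\beta$.

Thus $\Gamma$ acts on the skeleton $S$ of the family $(Y_\beta)$. The vertex stabilisers are the groups $\Gamma_v$ and $\Gamma_\beta$, all of which lie in $\FJC$. A segment of length $5$ in $S$ contains a subsegment $w_0,\beta,w_1,\beta',w_2$. By Lemma~\ref{lem:skeleton}, its stabiliser fixes an edge of $Y_\beta$ and an edge of $Y_{\beta'}$. It therefore fixes two vertices of $X$ in different components of $B$, and is finite by \eqref{eq:star}. A second application of Theorem~\ref{thm:known}(2) completes the proof.
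\end{proof}

\section{Proving the main theorem}\label{sec:main}

Let $G$ be hyperbolic relative to $\calp$. Call a cyclic extension $\Gamma$ of $G$ \emph{admissible} if it permutes the peripheral subgroups and $N_\Gamma(P)\in\FJC$ for each peripheral subgroup $P$. In that case $G\in\FJC$ by Theorem~\ref{thm:known}(1).

\begin{prop}\label{prop:oneended}
If $G$ is one-ended relative to $\calp$, then every admissible cyclic extension $\Gamma$ of $G$ lies in $\FJC$.
\end{prop}

\begin{proof}
This is clear if $\Gamma=G$, or if $G$ is peripheral or virtually cyclic. Otherwise, after passing to a finite index subgroup, we have $\Gamma=G_\Phi$ with $\Phi\in\Aut(G,\calp)$. Let $T$ and $X$ be as in Theorem~\ref{thm:JSJ}. By (R3), conditions (T1) and (T2) hold once the maximal loxodromic groups $G_x$ are added to the peripheral structure. By Proposition~\ref{prop:tree} it remains to show that each $\Gamma_v$ lies in $\FJC$.

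If $G_v$ is conjugate to a member of $\calp$, then $\Gamma_v\le N_\Gamma(G_v)\in\FJC$. If $G_v$ is virtually cyclic, then $\Gamma_v$ is virtually polycyclic.

If $v$ is rigid, then either $\Gamma_v=G_v$, or some $s\in\Gamma_v\smallsetminus G$ centralises $G_v$. In the latter case $G_v\times\langle s\rangle\in\FJC$ has finite index in $\Gamma_v$.

Finally let $v$ be quadratically hanging. Then $F$ is the largest finite normal subgroup of $G_v$, so it is normal in $\Gamma_v$. Choose a characteristic finite index subgroup $\Sigma$ of $G_v/F$ which is the fundamental group of a compact surface. Then $[\Sigma,\Sigma]$ is free and normal in $\Gamma_v/F$, with virtually polycyclic quotient. Applying Lemma~\ref{lem:kernel} twice gives $\Gamma_v\in\FJC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\Gamma=G_\Phi$. By (R1) we have $N_\Gamma(P)\cong P_\Phi$ for each infinite $P\in\calp$, so $\Gamma$ is admissible. If $G$ is one-ended, apply Proposition~\ref{prop:oneended}.

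Suppose that $G$ is virtually torsion-free, and choose a characteristic torsion-free subgroup $G_0$ of finite index. By (R3) it is hyperbolic relative to the groups $P\cap G_0$, and by (R1) an element of $\Gamma$ normalising $P\cap G_0$ normalises $P$. So the finite index subgroup $G_0\rtimes_\Phi\ZZ$ of $\Gamma$ is admissible. We may therefore assume that $G$ is torsion-free.

The tree of Theorem~\ref{thm:SD} now has trivial edge stabilisers, and $\Gamma$ permutes its non-trivial vertex stabilisers. Such a stabiliser $A$ fixes only one vertex, so $N_G(A)=A$. Hence $N_\Gamma(A)$ is a cyclic extension of $A$. It is admissible with respect to the peripheral subgroups contained in $A$, so it lies in $\FJC$ by Proposition~\ref{prop:oneended}. Proposition~\ref{prop:free} now gives $\Gamma\in\FJC$.
\end{proof}

\section{Torsion in the infinitely ended case}\label{sec:torsion}

The tree used below is essentially a tree of cylinders for finite edge groups, of the kind introduced in \cite{GL11} and used in \cite{GL15}.

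\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\Gamma$ be a cyclic extension of a hyperbolic group $G$. Let $\mu(G)$ be the largest order of a finite subgroup of $G$. Let $r(G)$ be the least number of orbits of edges in a $G$-tree with finite edge stabilisers whose vertex stabilisers have at most one end; this is finite by Theorem~\ref{thm:SD}. We argue by induction on $(\mu(G),r(G))$, ordered lexicographically. Proposition~\ref{prop:oneended} covers the case $r(G)=0$.

Otherwise, let $T$ be a tree realising $r(G)$, and let $m$ be the least order of an edge stabiliser. Collapse all edges with larger stabilisers to obtain a tree $\bar T$. Let $\calh$ be the set of vertex stabilisers of $\bar T$ of order greater than $m$. A subgroup of order greater than $m$ fixes at most one vertex of $\bar T$. So the members of $\calh$ are their own normalisers in $G$, and none contains another. For $H\in\calh$, let $T_H\subseteq T$ be the subtree collapsed to the vertex fixed by $H$.

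We claim that $\Gamma$ permutes $\calh$. Let $\gamma\in\Gamma$ and $H\in\calh$. For each vertex $w$ of $T_H$, the group $\gamma G_w\gamma^{-1}$ has at most one end and has order greater than $m$, so it fixes a unique vertex of $\bar T$. Adjacent vertices of $T_H$ give the same vertex of $\bar T$, because their stabilisers meet in a group of order greater than $m$. So this vertex is independent of $w$, and is fixed by $\gamma H\gamma^{-1}$. Thus $\gamma H\gamma^{-1}$ lies in a member of $\calh$. The same holds for $\gamma^{-1}$, and the claim follows.

Each $H\in\calh$ is a vertex group of a splitting over finite groups, so it is hyperbolic. We have $\mu(H)\le\mu(G)$, and the action on $T_H$ shows that $r(H)<r(G)$. By induction, $N_\Gamma(H)\in\FJC$. If $m=1$, Proposition~\ref{prop:free} applied to $\bar T$ finishes the proof.

Suppose that $m>1$, and let $C\le G$ have order $m$. The centraliser of $C$ is quasiconvex \cite[III.$\Gamma$.4]{BH99} and has finite index in $N_G(C)$. So $N_G(C)/C$ is hyperbolic, and $\mu(N_G(C)/C)<\mu(G)$. By induction $N_\Gamma(C)/C\in\FJC$, and so $N_\Gamma(C)\in\FJC$ by Lemma~\ref{lem:kernel}.

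As $C$ ranges over the subgroups of order $m$, the fixed subtrees of the groups $C$ in $\bar T$ satisfy the hypothesis of Lemma~\ref{lem:skeleton}. The vertices of $\bar T$ whose stabilisers have order $m$ are leaves of the skeleton, and we delete them. What remains is a tree whose vertices are the groups $H\in\calh$ and the groups $C$, with adjacency given by inclusion. The group $\Gamma$ acts on it by conjugation, with vertex stabilisers $N_\Gamma(H)$ and $N_\Gamma(C)$. The action on $\bar T$ shows that $G$ is hyperbolic relative to the infinite members of $\calh$ \cite[Definition~2]{Bow12}. So (T1) and (T2) hold with $X=\calh$, and Proposition~\ref{prop:tree} gives $\Gamma\in\FJC$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Combine Theorem~\ref{thmB} with Theorem~\ref{thm:inherit}(2).
\end{proof}

\begin{remark}
This argument does not remove the torsion hypothesis from Theorem~\ref{thmA} for arbitrary peripheral subgroups. The passage to $N_\Gamma(C)/C$ would require the conjecture for quotients of subgroups of $P_\Phi$ by finite normal subgroups, and this is not among the known inheritance properties.
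\end{remark}

\end{document}
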